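\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wr}{W^{\mathrm{red}}_\gd}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of phase reduction in the escape problem]{A Short Proof of Phase Reduction in the Escape Problem for Systems close to Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a perturbation of size $\gd$ of a gradient flow that has a stable closed curve of stationary points. Poquet proved that the cost of a noise induced escape along the perturbed curve agrees with the cost in the one-dimensional reduced model up to $O(\gd^3|\log\gd|^3)$. We derive this theorem from one pointwise inequality, obtained by completing a square and valid along every path near the curve. Optimal paths play no role. The proof gives the error $O(\gd^3)$, and an example shows that this order is optimal.
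\end{abstract}


\maketitle

\section{Introduction}

\subsection{Phase reduction and the escape problem}

The rare excursions of the diffusion $\dd X_t=F[X_t]\dd t+\sqrt{\gep}\dd B_t$ in $\bbR^n$ are described, as $\gep\to0$, by the quasipotential
\begin{equation}\label{eq:W}
 W(P_1,P_2)\,=\,\inf\ \frac12\int_T^0\big\Vert \dot Y_t-F[Y_t]\big\Vert^2\dd t\,.
\end{equation}
The infimum is over all $T<0$ and all absolutely continuous paths with $Y_T=P_1$ and $Y_0=P_2$, and we call the minimized quantity the cost of $Y$. In the theory of Freidlin and Wentzell \cite{FW}, the minimum of $W(A,\cdot)$ on the boundary of a domain attracted to a stable point $A$ gives the exponential order of the exit time, and the minimizers give the likely exit points.

When $A$ lies on an attracting invariant curve, one would like to minimize only over the paths contained in that curve. This reduction can fail in general \cite{MS}. Poquet \cite{P} justified it for small perturbations of a gradient flow with a curve of stationary points. His proof constructs optimal paths, following \cite{DD}. It then uses their Euler--Lagrange equation to improve, in several rounds, the bounds on their speed and on their distance to the curve, and finally estimates the cost on three separate time intervals. We know of no other proof. Related later works study the power series expansion of the quasipotential in a parameter \cite{BGN}, its regularity near a normally contracting attractor \cite{MQSY}, and the Hamiltonian geometry of fluctuations near a normally hyperbolic manifold \cite{Wi}.

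The aim of this note is to prove Poquet's theorem by bounding from below the cost of all paths at once. The tools are classical. Completing a square to bound a cost is the argument of \cite[Ch.~4, Th.~3.1]{FW}, and it underlies the description of $W$ by subsolutions of a Hamilton--Jacobi equation. For that description see \cite[Sec.~2]{IS}, where one also finds the device of slightly shrinking a subsolution and adding a Lyapunov function in order to gain room. The parametrization-free cost in Lemma~\ref{lem:red} is the one-dimensional case of the geometric action \cite{FW,HV}. Our contribution is the explicit test vector \eqref{eq:xi} and the resulting inequality \eqref{eq:key}. The only outside result we use is the persistence theorem for invariant manifolds, which is already needed to state the problem.

\subsection{Set-up and main result}

The setting is that of \cite{P}. Let $V\in C^4(\bbR^n,\bbR)$, with Hessian $H$, let $G\in C^2(\bbR^n,\bbR^n)$, and let $W_\gd$ be the quasipotential \eqref{eq:W} of
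\begin{equation}
 F\,=\,-\nabla V+\gd G\,,\qquad \gd>0\,.
\end{equation}
We assume that there are a simple closed $C^3$ curve $M$, of length $L$, and a constant $\gl>0$ such that
\begin{equation}\label{eq:hyp}
 \nabla V[X]=0\qquad\text{and}\qquad \langle H[X]w,w\rangle\geq\gl\Vert w\Vert^2
\end{equation}
for all $X\in M$ and all $w$ normal to $M$ at $X$.

For small $\gd$ the flow of $F$ has an invariant closed curve $M^\gd$ near $M$ (Theorem~\ref{th:pers}). Let $L_\gd$ be its length and $q_\gd:\bbR/L_\gd\bbZ\to M^\gd$ an arclength parametrization. For $Z$ near $M^\gd$, let $p_\gd(Z)$ be the phase of the point of $M^\gd$ nearest to $Z$. Invariance means that
\begin{equation}\label{eq:inv}
 F[q_\gd(\varphi)]\,=\,b_\gd(\varphi)\,q_\gd'(\varphi)\,,\qquad\text{where}\quad b_\gd:=\langle F[q_\gd],q_\gd'\rangle\,.
\end{equation}
The reduced quasipotential is\footnote{The factor $\frac12$ is missing from the displayed definition in the arXiv version of \cite{P}. This is a misprint: $\Wr$ is described and used there as the infimum of the cost over the paths in $M^\gd$.}
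\begin{equation}
 \Wr(\varphi_1,\varphi_2)\,=\,\inf\ \frac12\int_T^0\big|\dot\psi_t-b_\gd(\psi_t)\big|^2\dd t\,,
\end{equation}
the infimum being over $T<0$ and the absolutely continuous paths $\psi$ from $\varphi_1$ to $\varphi_2$ in $\bbR/L_\gd\bbZ$. By \eqref{eq:inv} the quantity minimized here is the cost of $q_\gd(\psi)$, so
\begin{equation}\label{eq:upper}
 W_\gd\big(q_\gd(\varphi_1),q_\gd(\varphi_2)\big)\,\leq\,\Wr(\varphi_1,\varphi_2)\,.
\end{equation}

Fix $\Delta_1,\Delta_2>0$ with $\Delta_1+\Delta_2<L$. To a point $A^\gd=q_\gd(\varphi_{A^\gd})$ and a constant $C_0$ we associate the tube
\begin{equation}
 U^\gd\,=\,\big\{Z:\ \dist(Z,M^\gd)\leq C_0\gd^{1/2},\ \ p_\gd(Z)\in[\varphi_{A^\gd}-\Delta_1,\varphi_{A^\gd}+\Delta_2]\big\}\,.
\end{equation}

\begin{theorem}\label{th:main}
There are positive constants $\gd_0$, $C_0$ and $C$ with the following property. Let $\gd\leq\gd_0$ and $A^\gd\in M^\gd$, and let $B^\gd$ be any minimizer of $W_\gd(A^\gd,\cdot)$ on $\partial U^\gd$. Then $\varphi_{B^\gd}:=p_\gd(B^\gd)$ equals $\varphi_{A^\gd}-\Delta_1$ or $\varphi_{A^\gd}+\Delta_2$, and
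\begin{equation}\label{eq:main}
 0\,\leq\,\Wr(\varphi_{A^\gd},\varphi_{B^\gd})-W_\gd(A^\gd,B^\gd)\,\leq\,C\gd^3\,.
\end{equation}
Moreover $\dist(B^\gd,M^\gd)\leq C\gd^{3/2}$.
\end{theorem}

The proof also covers the points of the curve itself.

\begin{cor}\label{cor:main}
For $\gd\leq\gd_0$ and all phases $\varphi_1,\varphi_2$,
\begin{equation}
 0\,\leq\,\Wr(\varphi_1,\varphi_2)-W_\gd\big(q_\gd(\varphi_1),q_\gd(\varphi_2)\big)\,\leq\,C\gd^3\,.
\end{equation}
\end{cor}

These statements contain Theorem~1.1 and Corollary~1.2 of \cite{P}, where the error is $O(\gd^3|\log\gd|^3)$. In that paper the tangential component of $G$ on $M$ is assumed to have a hyperbolic stable zero $\theta^0$ whose basin contains $[\theta^0-\Delta_1,\theta^0+\Delta_2]$, and $A^\gd$ is the corresponding fixed point on $M^\gd$. This forces $\Delta_1+\Delta_2<L$, because a function that changes sign on a circle has a second zero. The stability of $A^\gd$ matters for the interpretation in terms of escape, but we do not need it. The order $\gd^3$ in \eqref{eq:main} cannot be improved (Remark~\ref{rem:sharp}).

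\section{Geometrical preliminaries}

From now on $\gd$ is small enough, and we write $q,p,b$ for $q_\gd,p_\gd,b_\gd$. All constants, including those in $O(\cdot)$, are independent of $\gd$ and of the points considered.

\subsection{The invariant curve and local coordinates}

Let $q_0:\bbR/L\bbZ\to M$ be an arclength parametrization. The linearized flow of $-\nabla V$ at $X\in M$ is $e^{-tH[X]}$. By \eqref{eq:hyp} it fixes the tangent line and contracts the normal space at rate at least $\gl$, so $M$ is normally hyperbolic of every order. Since $F\to-\nabla V$ in $C^2$ near $M$, the classical persistence theorem applies. We need only its qualitative form.

\begin{theorem}[{\cite{Fe}, \cite[Th.~4.1]{HPS}}]\label{th:pers}
For small $\gd$ there is a $C^2$ map $\phi_\gd:\bbR/L\bbZ\to\bbR^n$ with $\langle\phi_\gd,q_0'\rangle=0$ such that $M^\gd=\{q_0(\theta)+\phi_\gd(\theta):\theta\in\bbR/L\bbZ\}$ is invariant under the flow of $F$. Moreover $\Vert\phi_\gd\Vert_{C^2}\to0$ as $\gd\to0$.
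\end{theorem}

In particular $L_\gd\to L$ and $q''=O(1)$. For a small $\rho>0$, independent of $\gd$, we use on
\[
 N\,:=\,\{Z:\ \dist(Z,M^\gd)\leq\rho\}
\]
the usual tubular coordinates
\begin{equation}\label{eq:coord}
 \varphi=p(Z)\,,\qquad h=Z-q(\varphi)\perp q'(\varphi)\,,\qquad J:=1-\langle h,q''(\varphi)\rangle\geq\tfrac12\,.
\end{equation}
They are well defined and $C^1$ on $\{\dist(\cdot,M^\gd)<2\rho\}$. Indeed the maps $q_0+\phi_\gd$ are uniformly bi-Lipschitz, so two points of $M^\gd$ nearest to $Z$ bound an arc of length $O(\rho)$. On this arc $\frac12\Vert Z-q(\cdot)\Vert^2$ has second derivative $1-\langle Z-q,q''\rangle=1+O(\rho)\geq\frac12$. So the two points coincide, and the implicit function theorem shows that $p$ is $C^1$.

Let $Y_t=q(\varphi_t)+h_t$ be an absolutely continuous path in $N$. Then $\dot Y=\dot\varphi\,q'+\dot h$, and $\langle h,q'\rangle=0$ gives $\langle\dot h,q'\rangle=-\dot\varphi\langle h,q''\rangle$. Hence, almost everywhere,
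\begin{equation}\label{eq:vel}
 \langle\dot Y,q'\rangle\,=\,J\dot\varphi\,,\qquad \langle\dot Y,h\rangle\,=\,\frac12\frac{\mathrm d}{\mathrm dt}\Vert h\Vert^2\,.
\end{equation}
Here and below $q$, $b$ and their derivatives are evaluated at $\varphi$.

\subsection{The drift in local coordinates}

\begin{lemma}\label{lem:drift}
If $\rho$ is small enough, there is $C_1>0$ such that for small $\gd$ and all $Z\in N$
\begin{gather}
 |b|\,\leq\,C_1\gd\,,\label{eq:b}\\
 J\langle F[Z],q'\rangle\,=\,b+r\qquad\text{with}\quad |r|\leq C_1\big(\gd\Vert h\Vert+\Vert h\Vert^2\big)\,,\label{eq:tan}\\
 \langle F[Z],h\rangle\,\leq\,-\frac\gl2\Vert h\Vert^2\,.\label{eq:nor}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta$ maximize $\Vert\phi_\gd\Vert$. The vector $w=\phi_\gd(\theta)$ is orthogonal to both $\phi_\gd'(\theta)$ and $q_0'(\theta)$, so it is normal to $M^\gd$ at $q_0(\theta)+w$. Invariance and \eqref{eq:hyp} give
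\[
 0\,=\,\langle F[q_0(\theta)+w],w\rangle\,\leq\,-\gl\Vert w\Vert^2+O\big(\Vert w\Vert^3+\gd\Vert w\Vert\big)\,.
\]
Since $w\to0$ as $\gd\to0$, this forces $w=O(\gd)$. Thus $F=O(\gd)$ on $M^\gd$, which is \eqref{eq:b}.

The other two bounds come from the Taylor expansion
\begin{equation}\label{eq:taylor}
 F[Z]\,=\,b\,q'+DF[q]h+O\big(\Vert h\Vert^2\big)\,.
\end{equation}
Differentiating \eqref{eq:inv} gives $DF[q]q'=b'q'+b\,q''$. The matrix $DF=-H+\gd\,DG$ is symmetric up to $O(\gd)$, so
\begin{equation}\label{eq:sym}
 \langle DF[q]h,q'\rangle\,=\,\langle h,DF[q]q'\rangle+O(\gd\Vert h\Vert)\,=\,b\,\langle h,q''\rangle+O(\gd\Vert h\Vert)\,=\,O(\gd\Vert h\Vert)\,.
\end{equation}
As $J=O(1)$ and $Jb=b+O(\gd\Vert h\Vert)$, the scalar product of \eqref{eq:taylor} with $Jq'$ gives \eqref{eq:tan}.

Finally, $M^\gd\to M$ in $C^1$, so \eqref{eq:hyp} and continuity give $\langle DF[q]h,h\rangle\leq-\frac34\gl\Vert h\Vert^2$ for small $\gd$. The scalar product of \eqref{eq:taylor} with $h$ then gives \eqref{eq:nor} for small $\rho$.
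\end{proof}

We fix such a $\rho$ for the rest of the paper.

\section{The reduced quasipotential}

In one dimension only the motion against the drift has to be paid for. We use this standard fact in the following form, where $a_-=\max(-a,0)$.

\begin{lemma}\label{lem:red}
Every absolutely continuous path $\varphi:[T,0]\to\bbR/L_\gd\bbZ$ satisfies
\begin{equation}\label{eq:red}
 \Wr(\varphi_T,\varphi_0)\,\leq\,2\int_T^0\big(b(\varphi_t)\dot\varphi_t\big)_-\dd t\,.
\end{equation}
In particular there is $C_2>0$ such that $\Wr\leq C_2\gd$ for all pairs of phases.
\end{lemma}

\begin{proof}
Lift the path to $\bbR$, and call its initial and final points $x$ and $y$. If $x=y$ the left hand side is zero. Otherwise we may assume $x<y$, since neither side depends on the orientation of the curve. For $\eta>0$ the solution of $\dot\psi=|b(\psi)|+\eta$ goes from $x$ to $y$ in finite time. It satisfies $0\leq\dot\psi-b(\psi)\leq2\dot\psi$, so
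\[
 \frac12\int\big(\dot\psi-b(\psi)\big)^2\dd t\,\leq\,\int\big(\dot\psi-b(\psi)\big)\dot\psi\dd t\,=\,\int_x^y\big(2\,b(u)_-+\eta\big)\dd u\,.
\]
Letting $\eta\to0$, we get
\[
 \Wr(\varphi_T,\varphi_0)\,\leq\,2\int_x^y b(u)_-\dd u\,=\,2\int_T^0 b(\varphi_t)_-\,\dot\varphi_t\dd t\,\leq\,2\int_T^0\big(b(\varphi_t)\dot\varphi_t\big)_-\dd t\,.
\]
For the last claim, take a path of length at most $L_\gd$ and use \eqref{eq:b}.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:main}}

\subsection{Idea of the proof}

Expanding $\Vert v-F-\xi\Vert^2\geq0$ shows that, for any vectors $v$, $F$ and $\xi$,
\begin{equation}\label{eq:square}
 \tfrac12\Vert\xi\Vert^2+\langle\xi,F\rangle\leq0\qquad\Longrightarrow\qquad\tfrac12\Vert v-F\Vert^2\geq\langle\xi,v\rangle\,.
\end{equation}
On $M^\gd$ the vector $\xi=-2b\,q'$ satisfies the condition with equality, and it yields the cost of motion against the drift found in \eqref{eq:red}. Off the curve the condition may fail, mainly by a term of order $\gd|b|\Vert h\Vert$. Shrinking $\xi$ by a factor $1-K\gd^2$ gains a margin of order $K\gd^2b^2$, and adding a multiple of $h$ gains a margin of order $\Vert h\Vert^2$. For large $K$ the two margins together absorb the error.

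\subsection{A lower bound for the cost}

Set $K=32\,C_1^2/\gl^2$, and assume $\gd\leq\min(1,\frac1{4K})$, so that $1-K\gd^2>0$.

\begin{lemma}\label{lem:key}
Along every absolutely continuous path $Y=q(\varphi)+h$ in $N$ we have, almost everywhere,
\begin{equation}\label{eq:key}
 \frac12\big\Vert\dot Y-F[Y]\big\Vert^2\,\geq\,2(1-K\gd^2)\,(b\dot\varphi)_-+\frac\gl4\,\frac{\mathrm d}{\mathrm dt}\Vert h\Vert^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a time at which \eqref{eq:vel} holds. For $0\leq s\leq1-K\gd^2$ let
\begin{equation}\label{eq:xi}
 \xi\,=\,-\frac{2sb}{J}\,q'+\frac\gl2\,h\,.
\end{equation}
The two terms are orthogonal, so \eqref{eq:tan} and \eqref{eq:nor} give
\begin{equation}\label{eq:ham}
\begin{split}
 \frac12\Vert\xi\Vert^2+\langle\xi,F[Y]\rangle
 \,&\leq\,\frac{2s^2b^2}{J^2}+\frac{\gl^2}8\Vert h\Vert^2-\frac{2sb(b+r)}{J^2}-\frac{\gl^2}4\Vert h\Vert^2\\
 &=\,\frac{2s}{J^2}\Big[-(1-s)b^2-br\Big]-\frac{\gl^2}8\Vert h\Vert^2\,.
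\end{split}
\end{equation}
By \eqref{eq:b} and \eqref{eq:tan} the bracket is at most
\[
 -K\gd^2b^2+C_1\gd|b|\,\Vert h\Vert+C_1^2\gd\Vert h\Vert^2\,\leq\,C_1^2\Big(\frac1{4K}+\gd\Big)\Vert h\Vert^2\,\leq\,\frac{\gl^2}{64}\Vert h\Vert^2\,,
\]
where the first step maximizes a quadratic polynomial in $\gd|b|$. Since $0\leq2s/J^2\leq8$, the right hand side of \eqref{eq:ham} is nonpositive. By \eqref{eq:square} and \eqref{eq:vel},
\[
 \frac12\big\Vert\dot Y-F[Y]\big\Vert^2\,\geq\,\langle\xi,\dot Y\rangle\,=\,-2s\,b\dot\varphi+\frac\gl4\,\frac{\mathrm d}{\mathrm dt}\Vert h\Vert^2\,.
\]
Choose $s=1-K\gd^2$ if $b\dot\varphi<0$, and $s=0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:lower}
For small $\gd$, every phase $\varphi_1$ and every $Z$ with $\dist(Z,M^\gd)\leq\rho/2$,
\begin{equation}\label{eq:lower}
 W_\gd\big(q(\varphi_1),Z\big)\,\geq\,(1-K\gd^2)\,\Wr\big(\varphi_1,p(Z)\big)+\frac\gl4\dist(Z,M^\gd)^2\,.
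\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be an absolutely continuous path from $q(\varphi_1)$ to $Z$, so that $h=0$ initially. If $Y$ stays in $N$, integrating \eqref{eq:key} and using \eqref{eq:red} shows that its cost is at least the right hand side of \eqref{eq:lower}. If $Y$ leaves $N$, integrating \eqref{eq:key} up to the first time at which $\Vert h\Vert=\rho$ shows that its cost is at least $\gl\rho^2/4$. For small $\gd$ this exceeds the right hand side of \eqref{eq:lower}, which is at most $C_2\gd+\gl\rho^2/16$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Choose $C_0$ with $\gl C_0^2/4>C_2$, and take $\gd$ so small that $C_0\gd^{1/2}\leq\rho/2$ and $\Delta_1+\Delta_2<L_\gd$. Then $U^\gd$ is closed, and the points $q(\varphi_{A^\gd}-\Delta_1)$ and $q(\varphi_{A^\gd}+\Delta_2)$ belong to $\partial U^\gd$. Write
\[
 d=\dist(B^\gd,M^\gd)\,,\qquad R=\Wr(\varphi_{A^\gd},\varphi_{B^\gd})\leq C_2\gd\,.
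\]
Using in turn \eqref{eq:lower}, the minimality of $B^\gd$, and \eqref{eq:upper} with Lemma~\ref{lem:red}, we get
\[
 \frac\gl4d^2\,\leq\,W_\gd(A^\gd,B^\gd)\,\leq\,W_\gd\big(A^\gd,q(\varphi_{A^\gd}+\Delta_2)\big)\,\leq\,C_2\gd\,.
\]
Hence $d<C_0\gd^{1/2}$. Since $B^\gd$ is not interior to $U^\gd$, its phase must be $\varphi_{A^\gd}-\Delta_1$ or $\varphi_{A^\gd}+\Delta_2$.

In particular $q(\varphi_{B^\gd})\in\partial U^\gd$. Comparing $B^\gd$ with this point in the same way, we get
\[
 (1-K\gd^2)R+\frac\gl4d^2\,\leq\,W_\gd(A^\gd,B^\gd)\,\leq\,W_\gd\big(A^\gd,q(\varphi_{B^\gd})\big)\,\leq\,R\,.
\]
So both $R-W_\gd(A^\gd,B^\gd)$ and $\gl d^2/4$ lie between $0$ and $K\gd^2R\leq KC_2\gd^3$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

By \eqref{eq:upper}, and \eqref{eq:lower} with $Z=q(\varphi_2)$, the difference in the statement lies between $0$ and $K\gd^2\,\Wr(\varphi_1,\varphi_2)\leq KC_2\gd^3$. \qed

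\begin{rem}\label{rem:sharp}
The order $\gd^3$ in \eqref{eq:main} is optimal, even under the assumptions of \cite{P}. Use cylindrical coordinates $(\varrho,\varphi,z)$ in $\bbR^3$, with angular unit vector $e_\varphi$. Near the circle $M=\{\varrho=1,\ z=0\}$ let
\[
 V=\tfrac12\big((\varrho-1)^2+z^2\big)\,,\qquad G=(z-\sin\varphi)\,e_\varphi\,.
\]
Then $M^\gd=M$ and $b=-\gd\sin\varphi$. Take $\varphi_{A^\gd}=0$ and $\Delta_1=\Delta_2=\pi/2$. Integrating the inequality $\frac12(\dot\psi+\gd\sin\psi)^2\geq2\gd\dot\psi\sin\psi$ gives $\Wr(0,\pm\pi/2)\geq2\gd$.

On the other hand, along the path defined by $\varrho=1$, $\dot\varphi=\gd\sin\varphi$ and $z=2\gd^2\sin\varphi$,
\[
\begin{split}
 \tfrac12\big\Vert\dot Y-F[Y]\big\Vert^2\,&=\,2\gd^2\sin^2\!\varphi\,\big[(1-\gd^2)^2+\gd^2(1+\gd\cos\varphi)^2\big]\\
 &=\,2\gd\,\dot\varphi\sin\varphi\,\big[1-\gd^2+O(\gd^3)\big]\,.
\end{split}
\]
Follow this path from a small phase $\eta>0$ to the phase $\pi/2$, where it meets $\partial U^\gd$. Its starting point can be reached from $A^\gd$ at cost $O(\eta)$, along a segment run at unit speed. Letting $\eta\to0$ gives $W_\gd(A^\gd,B^\gd)\leq2\gd-2\gd^3+O(\gd^4)$. The difference in \eqref{eq:main} is therefore at least $\gd^3$ for small $\gd$.
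\end{rem}

\end{document}
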